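\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\U}{\mathcal U}
\newcommand{\J}{\mathcal J}
\newcommand{\G}{\mathcal G}
\newcommand{\de}{d_{\mathrm{eff}}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
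\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Rare event asymptotics beyond the concentration threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asymptotic formulas for a rare event use only derivatives at its most likely point, the instanton. Their known justifications require the dimension $d$ to be small compared with the rarity parameter $\la$, so that the conditional law concentrates at the instanton. We show that for convex analytic problems, concentration is unnecessary. We multiply the terms of the classical expansion of the log probability by explicit weights, and prove that the first $N\le c\la$ terms then have error at most $C\la e^{-cN}$. This holds for $d\le A\la$ with $A$ arbitrarily large, and $d$ may be replaced by an effective dimension. Thus $O(\log\la)$ terms give vanishing relative error, even when the unweighted terms grow geometrically. The same weights yield conditional expectations, and a polynomial map of degree $O(\log\la)$ for sampling the conditional law in total variation. A lower bound shows that logarithmically many derivatives are necessary, and that they no longer suffice when $d/\la\to\infty$. The results also cover Laplace integrals with an interior minimum. They rest on a dimension-free theorem of Lee--Yang type for strongly log-concave measures.
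\end{abstract}
\maketitle

\section{Introduction}

Decisions in structural reliability, insurance and the forecasting of extremes depend on very small probabilities, often in models with many random inputs. A standard model consists of a density $\pi\propto e^{-\la z}$ on $\R^{d+1}$, with $\la\gg1$, and an event $D$ whose most likely point lies on $\pa D$. This point is called the \emph{instanton}. One would like formulas, in terms of derivatives at the instanton, for
\begin{enumerate}
\item the probability $\pi(D)$,
\item expectations under the conditional law $\pi|_D$, and
\item the law $\pi|_D$ itself, in a form that can be sampled.
\end{enumerate}

For fixed $d$, Laplace's method handles the first two problems \cite{BH}. Its leading term is the second-order reliability method (SORM) of engineering \cite{Br}. Katsevich and Katsevich \cite{KK25} developed the theory in growing dimension. They solved all three problems for $d^2\ll\la$, and showed that SORM can fail outside this range. For integrals with an interior minimum, the same range had been reached in \cite{K24}. The subsequent paper \cite{KK26} expands the \emph{logarithm} of such an integral, with remainder $O(d^{L+1}/\la^L)$ for each fixed $L$. This comes arbitrarily close to the \emph{concentration threshold} $d=o(\la)$.

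Beyond the threshold, the usual reason for trusting a local formula disappears. If $d=\alpha\la$, a typical point of $\pi|_D$ stays a distance of order one from the instanton, and the leading term is wrong by a factor exponential in $\la$. The authors of \cite{KK26} regard the threshold as the natural limit for expansions built at a single point, and engineers have questioned the relevance of the instanton in high dimensions on similar grounds \cite{KZ}. There is a concrete obstruction as well. For a paraboloid under the Gaussian law, the terms of the logarithmic series grow geometrically once $\alpha>2$ (Example~\ref{ex:quad}).

We prove that for convex analytic problems, \textbf{the classical series can be resummed to give the correct answer at every ratio $d/\la$}.

\subsection{Summary of results}
We take $D$ to be the region above a graph, and rewrite the integral over $D$ as an integral over $\R^{d+2}$. We assume that the new exponent is strongly convex and analytic, with bounds in operator norm. No independence, sparsity or symmetry is assumed. Let $d\le A\la$, where $A$ is any constant.
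\begin{enumerate}[label=\arabic*.,leftmargin=*]
\item \textbf{Probabilities.} Let $\sum_kb_k\la^{-k}$ be the logarithm of the classical series. For explicit weights $w_{N,k}\in[0,1]$ and all $N\le c\la$,
\[
\int_De^{-\la z(u)}\dd u=\frac{(2\pi/\la)^{d/2}e^{-\la z(0)}}{\la\sqrt{\det H}}
\exp\Big(\sum_{k=1}^Nw_{N,k}\,b_k\la^{-k}+O(\la e^{-cN})\Big).
\]
The prefactor is the classical leading term, with the instanton at $0$. Taking $N\asymp\log\la$ makes the relative error vanish, and $N\asymp\la$ makes it exponentially small.
\item \textbf{Conditional expectations.} The same weights sum the classical series for the conditional mean of an analytic observable, with error $O(e^{-cN})$.
\item \textbf{Sampling.} We construct a polynomial map of degree at most $N+1$ from derivatives at the instanton. Applied to a Gaussian vector and followed by a parameterization of $D$, it produces a point whose law is within $O(\la e^{-cN})$ of $\pi|_D$ in total variation.
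\item \textbf{Effective dimension.} If the derivative bounds hold for a norm $\|\cdot\|$ weaker than the Euclidean one, then $d$ may be replaced by $\E\|Z\|^2$, with $Z$ standard Gaussian. The ambient dimension is then unrestricted.
\item \textbf{Lower bound.} For $d\ge4\la$, any formula with bounded relative error on the whole class needs derivatives of order $\gtrsim(d/\la)\log\la$. Hence $O(\log\la)$ derivatives suffice exactly when $d=O(\la)$. Neither convexity nor analyticity can be dropped.
\item \textbf{Absence of zeros.} A strongly log-concave analytic Laplace integral, restricted to the bulk of its mass, does not vanish under complex perturbations of the exponent up to a size that depends on neither $d$ nor $\la$.
\end{enumerate}

\subsection{Significance}
The results separate two questions: where the conditional law lives, and what can be computed at the instanton. The law may be far from the instanton and far from its Gaussian--exponential approximation, and yet $O(\log\la)$ scalars computed there determine its mass. What matters is that no phase transition occurs as the large parameter decreases from $\infty$ to $\la$. Convexity guarantees this.

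To our knowledge, these are the first deterministic approximations with vanishing relative error at arbitrary ratios $d/\la$, for a class defined only by convexity and derivative bounds. This applies to both rare events and ordinary Laplace integrals. The formulas can be evaluated in quasi-polynomial time.

The price is a global hypothesis in place of the local smoothness used in \cite{KK25,KK26}. We also do not treat events whose boundary is only locally a graph. Our constants deteriorate quickly with $A$, and we make no claim about numerical efficiency at moderate $\la$.

\subsection{Related work}
The closest papers are \cite{KK25,KK26}. The ideas of expanding the logarithm and of sampling by polynomial maps both appear in \cite{KK26}, for $d=o(\la)$. That paper also reviews results in the proportional regime for particular statistical models. Importance samplers built on the local geometry of $\pa D$ are analyzed in \cite{LRSS} for fixed $d$, and in \cite{WKT} with bounds governed generically by $d/\sqrt\la$. Expansions of correlations in a large number of variables are studied in \cite{Sj}.

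The link between complex zeros and phase transitions is due to Yang and Lee \cite{YL}. Passing from a zero-free region to an approximation is Barvinok's interpolation method \cite{Ba16}, from which we take the logarithmic map that defines our weights. Barvinok \cite{Ba24,Ba26} proves zero-freeness for Gaussian integrals with weak interactions, each involving few coordinates. Our theorem is instead centered at an arbitrary strongly convex analytic potential.

Its proof continues the Langevin diffusion to complex parameters, an idea going back to Parisi \cite{Pa}. Guionnet and Shlyakhtenko \cite{GS} combined this idea with convexity to prove analyticity for limits of matrix models. We need an estimate at finite $d$ and $\la$, and obtain it by adding a localization and a two-constants argument. Our sampler resums the transport map of Kim and Milman \cite{KM}.

\subsection*{Organization}
Section~\ref{sec:set} gives the setting. Section~\ref{sec:main} states the expansions and the zero-free theorem. Section~\ref{sec:gauss} treats Gaussian probabilities and the lower bound, and Section~\ref{sec:samp} treats sampling. The main results are proved in Section~\ref{sec:proofs}. The remaining proofs are in the appendices.

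\section{Notation, assumptions, and problem setting}\label{sec:set}

\subsection{Notation}
We write $|\cdot|$ and $\dist$ for the Euclidean norm and distance on $\R^n$ or $\C^n$, and $\zeta\cdot\zeta'=\sum_i\zeta_i\zeta_i'$. The vector $Z$ is standard Gaussian, and $[t^k]$ extracts the coefficient of $t^k$. A measure and its density share one symbol.

Fix a norm $\|\cdot\|$ on $\R^n$ with $\|x\|\le|x|$. The main example is the Euclidean norm. The \emph{effective dimension} is
\[
\de=\E\|Z\|^2\le n.
\]
Extend the norm to $\C^n$ by $\|\zeta\|=\sup_\theta\|\re(e^{i\theta}\zeta)\|$. For a $k$-linear form $S$, let $\|S\|_*$ be the supremum of $|S[\zeta_1,\dots,\zeta_k]|$ over $\zeta_j\in\C^n$ with $\|\zeta_j\|\le1$. Restricting to real $\zeta_j$ changes this by a factor of at most $2^k$. Viewing vectors $u$ and matrices $S,S'$ as forms, we have
\begin{equation}\label{norms}
\begin{gathered}
\|u\|\le|u|\le\|u\|_*,\qquad \|S\|_{\op}\le\|S\|_*,\qquad \|SS'\|_*\le\|S\|_*\|S'\|_*,\\
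|\tr S|=|\E\,Z\cdot SZ|\le\de\|S\|_*.
\end{gathered}
\end{equation}

\begin{definition}
A real function $G\in C^\infty(\R^n)$ is \emph{$B$-analytic} if
\[
\|\nabla^kG(x)\|_*\le k!\,e^{B(k+1)(1+\|x\|)}\qquad\text{for all }k\ge0,\ x\in\R^n.
\]
\end{definition}
Polynomials of bounded degree whose coefficient tensors have bounded norm are examples. By the Leibniz rule, at the cost of increasing $B$, the class is closed under sums, products, $G\mapsto x\cdot\nabla G$, and $G\mapsto u\cdot\nabla G$ for real $u$ with $\|u\|\le1$.

\subsection{Assumptions and problem setting}
We normalize as in \cite{KK25}, with the instanton at the origin.

\begin{assumption}\label{A1}
$D=\{(x,u_{d+1})\in\R^d\times\R:u_{d+1}\ge\phi(x)\}$. The functions $\phi$ and $z$ are smooth, $\phi(0)=0$, $\nabla\phi(0)=0$, $\nabla z(0)=(0_d,1)$, and $H:=\nabla_x^2z(0)+\nabla^2\phi(0)\succ0$.
\end{assumption}

The boundary can be removed by adding one variable. For $(x,v)\in\R^d\times\R^2$, let
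\begin{equation}\label{lift}
\Theta(x,v)=\big(H^{-1/2}x,\ \phi(H^{-1/2}x)+\tfrac12|v|^2\big),\qquad f=z\circ\Theta-z(0).
\end{equation}
With $n=d+2$, the chain rule gives $f(0)=0$, $\nabla f(0)=0$ and $\nabla^2f(0)=I_n$. For any function $f$ on $\R^n$ normalized in this way, set
\[
V(x)=f(x)-\tfrac12|x|^2,\qquad \gamma=\mathcal N(0,\la^{-1}I_n),\qquad I(\la)=\int e^{-\la V}\dd\gamma,\qquad \mu\propto e^{-\la f}.
\]
The map $v\mapsto|v|^2/2$ sends Lebesgue measure on $\R^2$ to $2\pi$ times Lebesgue measure on $[0,\infty)$. So for $f$ as in \eqref{lift},
\begin{equation}\label{reduce}
\int_De^{-\la z(u)}\dd u=\frac{(2\pi/\la)^{d/2}e^{-\la z(0)}}{\la\sqrt{\det H}}\,I(\la),\qquad \pi|_D=\Theta_\#\mu.
\end{equation}

\begin{assumption}\label{A2}
$f(0)=0$, $\nabla f(0)=0$ and $\nabla^2f(0)=I_n$. For some $m\in(0,1]$ and $A,B\ge1$,
\[
\nabla^2f\succeq mI_n\ \text{ on }\R^n,\qquad V\text{ is $B$-analytic},\qquad \de\le A\la.
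\]
\end{assumption}
There is no smallness condition on $A$, $B$ or $1/m$. By the chain rule, the function \eqref{lift} is strongly convex whenever $z$ is strongly convex, $\phi$ is convex, and $\pa_{d+1}z$ has a positive lower bound on $D$.

\begin{definition}[Classical coefficients]\label{def:coef}
Let $V^{(j)}(x)=\nabla^jV(0)[x^{\otimes j}]/j!$ and $\mathcal E=\exp(-\sum_{j\ge3}\epsilon^{j-2}V^{(j)}(Z))$. For smooth $g$, define $b_k$ and $c_k(g)$ by the following identities of formal power series in $\epsilon$:
\[
\log\E[\mathcal E]=\sum_{k\ge1}b_k\epsilon^{2k},\qquad \frac{\E[g(\epsilon Z)\mathcal E]}{\E[\mathcal E]}=\sum_{k\ge0}c_k(g)\epsilon^{2k}.
\]
\end{definition}
These are the coefficients of $\la^{-k}$ in the fixed-dimension expansions of $\log I(\la)$ and $\int g\dd\mu$. They involve derivatives at $0$ of order at most $2k+2$. In the notation of \cite{KK25}, $\sum_kb_k\la^{-k}$ is the formal logarithm of $1+\sum_ja_j(d^2/\la)^j$.

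\begin{definition}[Weights]
For $\rho\in(0,1]$, let
\[
\varphi(\omega)=-\rho\log\big(1-(1-e^{-1/\rho})\,\omega\big),\qquad w_{N,k}=\sum_{j=0}^N[\omega^j]\,\varphi(\omega)^k.
\]
\end{definition}
The function $\varphi$ generates the logarithmic distribution on $\{1,2,\dots\}$, and $w_{N,k}$ is the probability that $k$ independent draws sum to at most $N$. Thus the weights decrease from $w_{N,0}=1$ to $w_{N,N+1}=0$.

\section{Main integral expansions}\label{sec:main}

\begin{theorem}\label{thm:main}
Given $A,B,m$, there is $\rho_0>0$ such that for each $\rho\in(0,\rho_0]$ the following holds, with $c,C>0$ depending only on $A,B,m,\rho$. Let $f$ satisfy Assumption~\ref{A2}, and let $g$ be $B$-analytic. Then for $1\le N\le c\la$,
\begin{align}
\Big|\log I(\la)-\sum_{k=1}^Nw_{N,k}\,b_k\la^{-k}\Big|&\le C\la e^{-cN},\label{mainlog}\\
\Big|\int g\dd\mu-\sum_{k=0}^Nw_{N,k}\,c_k(g)\la^{-k}\Big|&\le Ce^{-cN}.\label{mainexp}
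\end{align}
\end{theorem}

Here $f$ need not come from \eqref{lift}, so the theorem includes Laplace integrals with an interior minimum. Combining it with \eqref{reduce} gives the statement for rare events.

\begin{corollary}\label{cor:main}
Suppose Assumption~\ref{A1} holds and the function \eqref{lift} satisfies Assumption~\ref{A2}. For $\rho\le\rho_0$ and $1\le N\le c\la$,
\[
\int_De^{-\la z(u)}\dd u=\frac{(2\pi/\la)^{d/2}e^{-\la z(0)}}{\la\sqrt{\det H}}\exp\Big(\sum_{k=1}^Nw_{N,k}\,b_k\la^{-k}+\Rem_N\Big),\qquad|\Rem_N|\le C\la e^{-cN}.
\]
If $g\circ\Theta$ is $B$-analytic, then $\int g\dd\pi|_D$ is within $Ce^{-cN}$ of $\sum_{k=0}^Nw_{N,k}\,c_k(g\circ\Theta)\la^{-k}$.
\end{corollary}

\begin{remark}[Cost]
Relative error $\varepsilon\in[e^{-c'\la},1/2]$ is reached with $N=O(\log(\la/\varepsilon))$. For $j\le2N$, the coefficient $[\epsilon^j]\mathcal E$ is a polynomial in $Z$ of degree at most $6N$. So the formula can be evaluated from the Taylor coefficients of $f$ in $(n+1)^{O(\log(\la/\varepsilon))}$ arithmetic operations. The normalizing constant of $\pi$ can be computed in the same way, if $z$ satisfies Assumption~\ref{A2} after standardization at its minimizer.
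\end{remark}

The weights continue the series analytically in $t$, along the family $I(\la/t^2)$, from $t=0$ to $t=1$. This requires a zero-free neighborhood of $[0,1]$ whose width does not shrink as $n$ and $\la$ grow. The next theorem supplies it. For $K\subset\R^n$, let $K^r=\{\zeta\in\C^n:\dist(\zeta,K)<r\}$.

\begin{theorem}[Absence of zeros]\label{thm:LY}
Given $m,r\in(0,1]$ and $M\ge1$, there is $\delta=\delta(m,r,M)>0$ such that the following holds for all $n\ge1$ and $\la>0$. Let $U\in C^\infty(\R^n)$ satisfy $\nabla^2U\succeq mI_n$, and let $\nu\propto e^{-\la U}$ be the associated probability measure. Let $K$ be closed and convex, with $\nu(K^c)\le e^{-r\la}$. Suppose $U$ extends holomorphically to $K^r$, with $\|\nabla^2U\|_{\op}\le M$ there. Then for all holomorphic $W,g$ on $K^r$ with $|W|\le\delta$ and $|g|\le1$,
\[
\int_Ke^{-\la W}\dd\nu\ne0,\qquad \Big|\int_Kg\,e^{-\la W}\dd\nu\Big|\le24\,\Big|\int_Ke^{-\la W}\dd\nu\Big|.
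\]
\end{theorem}
Nonvanishing is immediate for $|W|\le1/\la$. For $|W|$ of order one, the integrand oscillates, and the integral may be exponentially smaller than the integral of its modulus. No relation between $n$ and $\la$ is required.

\section{High-dimensional standard Gaussian probabilities}\label{sec:gauss}

Let $D$ be the region above the graph of $\phi:\R^d\to\R$. Following \cite{KK25}, set $D_\la=\sqrt\la D+(0_d,\sqrt\la)$ and
\[
p_\phi=\PP\big(\mathcal N(0,I_{d+1})\in D_\la\big).
\]
The claims of this section are proved in Appendix~\ref{app:gauss}.

\begin{proposition}\label{prop:gauss}
Let $\phi$ be convex, with $\phi(0)=0$ and $\nabla\phi(0)=0$. Suppose $\phi$ is $B$-analytic for a norm on $\R^d$ with $\de\le A\la$, and let $H=I_d+\nabla^2\phi(0)$. There are $\rho,c,C>0$, depending only on $A$ and $B$, such that for $1\le N\le c\la$,
\begin{equation}\label{gauss}
p_\phi=\frac{e^{-\la/2}}{\sqrt{2\pi\la\det H}}\exp\Big(\sum_{k=1}^Nw_{N,k}\,b_k\la^{-k}+\Rem_N\Big),\qquad|\Rem_N|\le C\la e^{-cN}.
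\end{equation}
\end{proposition}

\begin{example}[The weights are needed]\label{ex:quad}
The boundaries $|x|^2/2$ and $|x|^4/24$ are used in \cite{KK25} to show that SORM requires $d^2\ll\la$. Proposition~\ref{prop:gauss} covers both at every ratio $d/\la$. For $\phi(x)=|x|^2/2$, if $\la\to\infty$ and $d/\la\to\alpha$, then for each $k$,
\begin{equation}\label{diverge}
\frac1\la\,b_k\la^{-k}\longrightarrow\frac{(-1)^k\,\alpha}{4k(k+1)}\binom{2k}{k}\Big(\frac\alpha8\Big)^k.
\end{equation}
The limit has size $\asymp\alpha k^{-5/2}(\alpha/2)^k$. So for $\alpha>2$, \eqref{gauss} is false without the weights.
\end{example}

\begin{example}[Dimension much larger than $\la$]
Let $\phi(x)=\sum_ix_i^p$ with $p\ge2$ even. By H\"older's inequality, $\phi$ is $B(p)$-analytic for the $\ell^p$ norm, which has $\de\le p\,d^{2/p}$. Hence \eqref{gauss} holds for $d$ up to any multiple of $\la^{p/2}$.

Next, let $\phi(x)=d^{-1}\sum_j(\cosh s_j-1)$, where $s_j=(x_1+\dots+x_j)/\sqrt d$. This functional of a random walk is analytic for the norm $\max_j|s_j|$. Doob's inequality gives $\de\le4$, so \eqref{gauss} holds uniformly in $d$.
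\end{example}

The next result applies to every formula built from derivatives at the instanton.

\begin{proposition}[Lower bound]\label{prop:lb}
There is an absolute constant $B$ with the following property. For each $k\ge1$ and $d\ge4\la$, there is a convex function $\phi$, $B$-analytic for the Euclidean norm, whose derivatives of orders $0,\dots,2k+1$ vanish at the origin, and for which
\[
\log p_0-\log p_\phi\ge\tfrac14\la\,e^{-4k\la/d}-\log2.
\]
Here $p_0$ corresponds to the flat boundary.
\end{proposition}
A formula using derivatives of order at most $2k+1$ gives the same value for these two boundaries. Its relative error can be bounded for both only if $k\gtrsim(d/\la)\log\la$. So the form $\la e^{-cN}$ of our remainder is optimal, and $c$ cannot be independent of $A$.

\begin{remark}[The hypotheses]\label{rk:hyp}
Analyticity cannot be replaced by smoothness: two smooth convex boundaries can agree near the instanton while their probabilities differ by a factor $e^{c\la}$. Convexity cannot be omitted either. The boundary $\phi(x)=-|x|^2/4$ has a unique nondegenerate instanton, yet for $A=5$ no choice of $\rho,c,C$ makes \eqref{gauss} true.
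\end{remark}

\section{Rare event sampling}\label{sec:samp}

Let $V_t(x)=t^{-2}V(tx)$, with $V_0=0$. For $a\in[0,1]$, $y\in\R^n$ and $\xi\sim\gamma$, put
\begin{equation}\label{field}
\eta=ay+\sqrt{1-a^2}\,\xi,\qquad F(t,a,y)=-\frac{\E[\nabla V_t(\eta)e^{-\la V_t(\eta)}]}{\E[e^{-\la V_t(\eta)}]}.
\end{equation}
Consider the differential equation
\begin{equation}\label{flow}
\pa_aY_a=F(t,a,Y_a),\qquad Y_0=y.
\end{equation}
At $t=1$, this is the Kim--Milman flow from $\gamma$ to $\mu$, after a change of time. We solve it as a formal power series in $t$. The coefficients of $F$ are polynomials in $(a,y)$, given by Gaussian moments, and the constant term vanishes. Successive integration in $a$ therefore gives
\[
Y_1=y+\sum_{k\ge1}t^kq_k(y),\qquad q_1=-\tfrac13\nabla V^{(3)}-\tfrac1{3\la}\nabla\Delta V^{(3)}.
\]
Each $q_k$ is a polynomial map determined by $\la$ and $V^{(3)},\dots,V^{(k+2)}$. It has degree at most $k+1$; see Appendix~\ref{app:lem}. Define
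\[
P_N(y)=y+\sum_{k=1}^Nw_{N,k}\,q_k(y).
\]
To sample approximately from $\pi|_D$, draw $\xi\sim\gamma$ and return $\Theta(P_N(\xi))$. The output always lies in $D$.

\begin{theorem}\label{thm:TV}
Let $f$ satisfy Assumption~\ref{A2}. The constants in Theorem~\ref{thm:main} can be chosen so that for $1\le N\le c\la$,
\[
\mathrm{TV}\big(\mu,(P_N)_\#\gamma\big)\le C\la e^{-cN}.
\]
In the setting of Corollary~\ref{cor:main}, the same bound holds for $\mathrm{TV}(\pi|_D,(\Theta\circ P_N)_\#\gamma)$.
\end{theorem}

\begin{remark}[One draw suffices]
The importance weight of a draw is
\[
\exp\big(\tfrac\la2|\xi|^2-\la f(P_N(\xi))\big)\det\nabla P_N(\xi).
\]
By \eqref{jac} below, for $C\le N\le c\la$ it equals $I(\la)\exp(O(\la e^{-cN}))$ with probability at least $1-Ce^{-\la}$.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:LY}}
In this subsection, constants depend only on $m,r,M$. We express the logarithmic derivative of the integral through a Langevin diffusion. Convexity keeps the paths bounded and holomorphic in a parameter, for a time as long as $\la$.

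Let $G_1,G_2$ be holomorphic on $K^r$, real at real points, and bounded by $1/2$. For complex $|s|\le1$, set
\[
W_s=sG_1+s^2G_2,\qquad \mathcal Z(s)=\int_Ke^{-\la W_s}\dd\nu.
\]
Then $|W_s|\le|s|$ and $|\pa_sW_s|\le2$. Steps 1--4 produce constants $\sigma\in(0,1)$ and $\la_0$ such that $\mathcal Z(i\sigma)\neq0$ whenever $\la\ge\la_0$.

\smallskip\noindent\emph{Step 1: real parameters.}
The function $\dist(\cdot,K)$ is convex and $1$-Lipschitz. Its Moreau envelope with parameter $r/100$ is within $r/200$ of it, is $1$-Lipschitz, and has a $(100/r)$-Lipschitz gradient. Mollifying gives a smooth $h$ on $\R^n$ with
\[
|h-\dist(\cdot,K)|\le r/100,\qquad|\nabla h|\le1,\qquad\|\nabla^2h\|_{\op}\le C.
\]
Composing $h$ with a cutoff in one variable gives $\chi:\R^n\to[0,1]$, equal to $1$ at real points of $K^{r/2}$ and supported in $K^{3r/4}$. For real $s$, let $\widetilde W_s=\chi W_s$. Cauchy's estimates give
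\[
|\nabla\widetilde W_s|+\|\nabla^2\widetilde W_s\|_{\op}\le C|s|,\qquad|\nabla\pa_s\widetilde W_s|\le C.
\]
Choose $s_0\le r/4$ so that $U+\widetilde W_s$ is $m/2$-strongly convex for real $|s|\le s_0$. Let $\nu_s\propto e^{-\la\widetilde W_s}\nu$.

Take $X_0\sim\nu$ and an independent Brownian motion $\beta$, and solve
\[
\mathrm dX^s_\tau=-\nabla(U+\widetilde W_s)(X^s_\tau)\dd\tau+\sqrt{2/\la}\dd\beta_\tau,\qquad X^s_0=X_0.
\]
This diffusion does not explode and is reversible for $\nu_s$ \cite{BGL}. In particular, $X=X^0$ is stationary. The difference $\Delta=X^s-X$ solves
\begin{equation}\label{ode}
\dot\Delta=-\big[\nabla U(X+\Delta)-\nabla U(X)\big]-\nabla\widetilde W_s(X+\Delta),\qquad\Delta_0=0,
\end{equation}
so $|\Delta_\tau|\le\sup|\nabla\widetilde W_s|/m\le C$ for all $\tau$.

Coupling two solutions through the same $\beta$ gives
\[
\mathsf W_1(\mathrm{Law}(X^s_\tau),\nu_s)\le e^{-m\tau/2}\,\mathsf W_1(\nu,\nu_s),
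\]
where $\mathsf W_1$ is the Wasserstein distance. Letting $\tau\to\infty$ and using $|\Delta_\tau|\le C$, we find $\mathsf W_1(\nu,\nu_s)\le C$. Now taking $\tau=\la$ yields
\begin{equation}\label{mix}
\Big|\E\,(\pa_s\widetilde W_s)(X^s_\la)-\int\pa_s\widetilde W_s\dd\nu_s\Big|\le Ce^{-m\la/2}.
\end{equation}

\smallskip\noindent\emph{Step 2: the stationary path stays near $K$.}
Let $\mathcal A$ be the event that $X_\tau\in K^{r/4}$ for all $\tau\le\la$. We use the forward--backward decomposition of Lyons and Zheng \cite{LZ}, which eliminates the dimension-dependent drift of $h(X)$. With $\mathcal L$ the generator of $X$, the martingale
\[
\mathcal M_\tau=h(X_\tau)-h(X_0)-\int_0^\tau\mathcal Lh(X_u)\dd u
\]
has quadratic variation at most $2\tau/\la$. Define $\mathcal M'$ in the same way from the reversed path $(X_{1-\tau})_{\tau\le1}$. By reversibility it has the same law as $\mathcal M$ on $[0,1]$, and
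\[
2\big(h(X_\tau)-h(X_0)\big)=\mathcal M_\tau+\mathcal M'_{1-\tau}-\mathcal M'_1.
\]
By the exponential martingale inequality, $|\mathcal M|$ and $|\mathcal M'|$ stay below $r/10$ on $[0,1]$, except with probability at most $4e^{-\la r^2/400}$. If also $X_0\in K$, then $\dist(X_\tau,K)\le r/50+3r/20<r/4$ on $[0,1]$. A union bound over unit intervals gives
\begin{equation}\label{exit}
\PP(\mathcal A^c)\le Ce^{-c\la}.
\end{equation}

\smallskip\noindent\emph{Step 3: complex parameters.}
On $\mathcal A$, consider \eqref{ode} in $\C^n$, with $W_s$ in place of $\widetilde W_s$ and with $s$ complex. Let $\kappa=mr/(8M)$. For real $x\in K^{r/4}$ and complex $|\Delta|\le\kappa$, the Schwarz lemma and Cauchy's estimate give
\[
\|\nabla^2U(x+\Delta)-\nabla^2U(x)\|_{\op}\le4M|\Delta|/r\le m/2,\qquad|\nabla W_s(x+\Delta)|\le2|s|/r.
\]
Since $\nabla^2U(x)$ is real and symmetric, $\bar\Delta\cdot\nabla^2U(x)\Delta\ge m|\Delta|^2$. Therefore, while $|\Delta|\le\kappa$,
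\[
\frac12\frac{\mathrm d}{\mathrm d\tau}|\Delta|^2\le-\frac m2|\Delta|^2+\frac{2|s|}r|\Delta|.
\]
Decrease $s_0$ so that $s_0\le\kappa mr/8$. Then for $|s|<s_0$ the solution $\Delta^s$ stays in the ball of radius $\kappa/2$. It thus exists on $[0,\la]$ and is holomorphic in $s$. For real $s$ it equals $X^s-X$, because $X+\Delta^s$ remains where $\chi=1$. Define $\Psi$ on $\{|s|<s_0\}$ by
\[
\Psi(0)=0,\qquad\Psi'(s)=\E\big[\mathbf 1_{\mathcal A}\,(\pa_sW_s)(X_\la+\Delta^s_\la)\big].
\]
The event $\mathcal A$ does not depend on $s$. So $\Psi$ is holomorphic, and $|\Psi(s)|\le2|s|$.

\smallskip\noindent\emph{Step 4: leaving the real axis.}
The function $Q(s)=\mathcal Z(s)e^{\la\Psi(s)}-1$ is holomorphic for $|s|<s_0$, and $|Q(s)|\le2e^{3\la|s|}$. For real $s$, let $\widetilde{\mathcal Z}(s)=\int e^{-\la\widetilde W_s}\dd\nu$. By \eqref{mix} and \eqref{exit},
\[
(\log\widetilde{\mathcal Z})'(s)=-\la\int\pa_s\widetilde W_s\dd\nu_s=-\la\Psi'(s)+O(\la e^{-c\la}).
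\]
Also $\mathcal Z(s)/\widetilde{\mathcal Z}(s)=\nu_s(K)$, and $\nu_s(K^c)\le e^{2\la|s|-r\la}\le e^{-r\la/2}$. Hence there is $c_1>0$ such that $|Q|\le e^{-c_1\la}$ on $(-s_0,s_0)$ for all large $\la$.

Let $\sigma<s_0/2$. Apply the two-constants theorem, that is, subharmonicity of $\log|Q|$, in the upper half of the disc $|s|\le2\sigma$. The harmonic measure of the diameter, seen from $i\sigma$, is an absolute constant $\vartheta>0$. Thus
\[
\log|Q(i\sigma)|\le-\vartheta c_1\la+6\sigma\la+\log2.
\]
Fix $\sigma=\min(s_0/3,\vartheta c_1/12)$. For $\la\ge\la_0$ the right side is negative, so $\mathcal Z(i\sigma)\ne0$.

\smallskip\noindent\emph{Step 5: conclusion.}
Let $2\delta=\min(\sigma^2/2,1/\la_0)$, and suppose $|W|\le2\delta$ on $K^r$. If $\la<\la_0$, then $\re e^{-\la W}>0$ and the integral is nonzero. Otherwise, let $W^\dagger(\zeta)=\overline{W(\bar\zeta)}$ and take
\[
G_1=\frac{W-W^\dagger}{2i\sigma},\qquad G_2=-\frac{W+W^\dagger}{2\sigma^2}.
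\]
These are real at real points and bounded by $1/2$, and $W_{i\sigma}=W$. So the integral is again nonzero.

On the convex set $\{\sup|W|\le2\delta\}$ we may now define a continuous branch
\[
\Lambda(W)=\frac1\la\log\Big(\frac1{\nu(K)}\int_Ke^{-\la W}\dd\nu\Big),\qquad\Lambda(0)=0.
\]
It is holomorphic along complex lines, and $\re\Lambda\le2\delta$. If $\sup|W|\le3\delta/2$, the Borel--Carath\'eodory inequality for $\omega\mapsto\Lambda(\omega W)$ on $|\omega|\le4/3$ gives $|\Lambda(W)|\le12\delta$. If $\sup|W|\le\delta$, Cauchy's estimate on $|\omega|\le\delta/2$ then bounds the derivative of $\omega\mapsto\Lambda(W+\omega g)$ at $0$ by $24$. This is the second assertion.\qed

\subsection{Analytic continuation of expectations}
From now on Assumption~\ref{A2} holds, and constants depend only on $A,B,m$ and on any radius named in the statement at hand. They depend on $\rho$ only once Lemma~\ref{lem:sum} is used. Since $1\le N\le c\la$, we may assume that $\la$ exceeds any given constant. Write
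\begin{gather*}
\U_R=\{x\in\R^n:\|x\|\le R\},\qquad\U_{R,r}=\U_R+\{\zeta\in\C^n:\|\zeta\|<r\},\\
\Omega_r=\{t\in\C:\dist(t,[-1,1])<r\}.
\end{gather*}

An \emph{observable of order} $j\in\{0,1,2,3\}$ is a $B$-analytic function $G$ with $\nabla^kG(0)=0$ for $k<j$. For such a pair $(G,j)$, we put $G_t(x)=t^{-j}G(tx)$. We use the following observables, after increasing $B$ once:
\begin{itemize}
\item $1$ and $g$, of order $0$, and $V$, of order $2$;
\item $u\cdot\nabla V$ with $u\in\U_1$, of order $1$, for which $(u\cdot\nabla V)_t=u\cdot\nabla V_t$;
\item $E=x\cdot\nabla V-2V$, of order $3$, for which $E_t=\pa_tV_t$.
\end{itemize}
With $\eta$ as in \eqref{field}, let
\[
\J[G](t,a,y)=\int G_t(\eta)e^{-\la V_t(\eta)}\dd\gamma(\xi),\qquad\langle G\rangle=\J[G]/\J[1].
\]
The \emph{formal series} of $\langle G\rangle$ is obtained by expanding both integrands in $t$, integrating term by term, and dividing. For real $t$ and $y$, let $\nu_{t,a,y}\propto e^{-\la V_t(\eta)}\gamma(\xi)$. This is a probability measure in $\xi$, with potential $U(\xi)=|\xi|^2/2+V_t(\eta)$, and
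\begin{equation}\label{cvx}
\nabla^2U=a^2I_n+(1-a^2)\nabla^2f(t\eta)\succeq mI_n.
\end{equation}
The next three lemmas are proved in Appendix~\ref{app:lem}.

\begin{lemma}\label{lem:scale}
Let $G$ be an observable of order $j$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For real $x$ and $t\in[-1,1]$, $|G_t(x)|+\|\nabla G_t(x)\|_*\le Ce^{C\|x\|}$.
\item For each $R$ there is $r>0$ such that $G_t(\zeta)$ is holomorphic and bounded by $C$ on $\Omega_r\times\U_{R,r}$.
\item For complex $t,\zeta$ with $\|t\zeta\|\le c$, $|G_t(\zeta)|\le C\|\zeta\|^j$ and $|V_t(\zeta)|\le C|t|\|\zeta\|^3$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:tail}
For each $L\ge1$ there is $R_1$ such that for all $R\ge R_1$, $t\in[-1,1]$, $a\in[0,1]$ and $y\in\U_L$,
\[
\int_{\|\xi\|>R}e^{m\la\|\xi\|^2/32}\dd\nu_{t,a,y}(\xi)\le e^{-\la}.
\]
\end{lemma}

\begin{lemma}\label{lem:sum}
Let $\Psi$ be holomorphic on $\{t:\dist(t,[0,1])<2\rho\}$, with values in a finite-dimensional complex normed space and norm at most $1$. Then $\Psi(1)-\sum_{k=0}^Nw_{N,k}[t^k]\Psi$ has norm at most $Ce^{-cN}$, where $c,C>0$ depend only on $\rho$.
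\end{lemma}

The true expectation $\langle G\rangle$ is typically not analytic at $t=0$, and its formal series typically diverges. The next proposition connects the two through a pair of holomorphic functions.

\begin{proposition}\label{prop:cont}
Fix $L\ge1$. There is $r\in(0,1)$ such that to each observable $G$ of order $j$ one can assign, linearly in $G$, functions
\[
\widehat G\ \text{ on }\ \Omega_r\times[0,1]\times\U_{L,r},\qquad\check G\ \text{ on }\ \{|t|<r\}\times[0,1]\times\U_{L,r}.
\]
They are continuous, holomorphic in $(t,y)$, bounded by $C$, and have these properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $t\in[-1,1]$ and $y\in\U_L$, $|\widehat G-\langle G\rangle|+\|\nabla_y(\widehat G-\langle G\rangle)\|_*\le Ce^{-\la/2}$.
\item $|\check G-\widehat G|\le Ce^{-\la/2}$. For $k\le\la$, $[t^k]\check G$ is the $k$th coefficient of the formal series of $\langle G\rangle$.
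\item $\widehat G(-t,0,y)=(-1)^j\widehat G(t,0,y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $R\ge\max(R_1,L+1)$ so that $s^4\le e^{ms^2/64}$ for $s\ge R$, and let $K=\U_R$. Let $\J_K[G]$ be the integral $\J[G]$ restricted to $\xi\in K$, and set $\widehat G=\J_K[G]/\J_K[1]$.

\emph{Holomorphy and boundedness.} Apply Lemma~\ref{lem:scale}(b) with $L+R$ in place of $R$, and call the resulting width $4r_1\le1$. Let $r\le r_1$. Given $(t,y)\in\Omega_r\times\U_{L,r}$, choose $t_0\in[-1,1]$ and $y_0\in\U_L$ with $|t-t_0|<r$ and $\|y-y_0\|<r$. Put
\[
W(\xi)=V_t\big(ay+\sqrt{1-a^2}\,\xi\big)-V_{t_0}\big(ay_0+\sqrt{1-a^2}\,\xi\big).
\]
Since $K^{r_1}\subset\U_{R,r_1}$, Cauchy's estimates show that $|W|\le Cr$ on $K^{r_1}$, with $C$ independent of $r$. They also bound the Hessian of the potential of $\nu_{t_0,a,y_0}$ on $K^{r_1}$. By \eqref{cvx} and Lemma~\ref{lem:tail}, this measure satisfies the hypotheses of Theorem~\ref{thm:LY}. Choose $r$ so that $Cr\le\delta$. The theorem gives $\J_K[1]\ne0$ and $|\widehat G|\le C$. The substitution $\xi\to-\xi$ gives (iii).

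\emph{Proof of (i).} Write $\nu=\nu_{t,a,y}$. By Lemma~\ref{lem:tail}, conditioning $\nu$ on $K$ changes the mean of any function bounded by $Ce^{C\|\xi\|}$ by $O(e^{-\la})$. With Lemma~\ref{lem:scale}(a), this bounds $\widehat G-\langle G\rangle$. For $u\in\U_1$,
\[
u\cdot\nabla_y\langle G\rangle=a\,\E_\nu[u\cdot\nabla G_t(\eta)]-a\la\,\mathrm{Cov}_\nu\big(G_t(\eta),\,u\cdot\nabla V_t(\eta)\big).
\]
The same formula holds for $\widehat G$, with $\nu$ conditioned on $K$. So the gradients differ by $O(\la e^{-\la})$.

\emph{Proof of (ii).} For $k\le\la$, let
\[
e_k[G]=\int_{K^c}[t^k]\big(G_t(\eta)e^{-\la V_t(\eta)}\big)\dd\gamma(\xi).
\]
For $\xi\notin K$ and $y\in\U_{L,r}$ we have $\|\eta\|\le2\|\xi\|$. By Lemma~\ref{lem:scale}(c), there is a constant $\epsilon_0>0$ such that for $|t|\le\epsilon_0/\|\xi\|$,
\[
|G_t(\eta)|\le C\|\xi\|^3,\qquad|V_t(\eta)|\le m\|\xi\|^2/64.
\]
By Cauchy's estimate and $k+3\le4\la$, the integrand of $e_k[G]$ has modulus at most
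\[
C\epsilon_0^{-k}\|\xi\|^{k+3}e^{m\la\|\xi\|^2/64}\le C\epsilon_0^{-k}e^{m\la\|\xi\|^2/32}.
\]
Lemma~\ref{lem:tail} with $t=0$ gives $|e_k[G]|\le C\epsilon_0^{-k}e^{-\la}$. Hence the polynomial $e[G]=\sum_{k\le\la}e_k[G]t^k$ is bounded by $Ce^{-\la}$ for $|t|\le\epsilon_0/2$.

Next, $\pa_t\log\J_K[1]=-\la\widehat E$ has modulus at most $C\la$, and $\J_K[1]=\gamma(K)\ge1/2$ at $t=0$. So we can decrease $r$ to ensure that $r\le\epsilon_0/2$, and that $|\J_K[1]|\ge\frac12e^{-\la/2}$ for $|t|<r$. Define
\[
\check G=\frac{\J_K[G]+e[G]}{\J_K[1]+e[1]}=\widehat G+\frac{e[G]-\widehat G\,e[1]}{\J_K[1]+e[1]}.
\]
The last fraction is $O(e^{-\la/2})$. In the first fraction, the numerator and denominator agree through order $\la$ with the formal series of $\J[G]$ and $\J[1]$. This proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Use Proposition~\ref{prop:cont} with $L=1$, $a=0$ and $y=0$. The function
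\begin{equation}\label{Psi}
\Psi(t)=-\int_0^t\widehat E(s,0,0)\dd s
\end{equation}
is holomorphic, bounded and even on $\Omega_r$. For real $t\ne0$ we have $\J[1](t,0,0)=I(\la/t^2)$. Moreover, $\pa_t\log\J[1]=-\la\langle E\rangle$, and $\J[1]=1$ at $t=0$. Differentiation under the integral is justified by Lemma~\ref{lem:scale}(a) and the bound $V_t(x)\ge-(1-m)|x|^2/2$. By (i),
\begin{equation}\label{real}
|\la^{-1}\log I(\la/t^2)-\Psi(t)|\le Ce^{-\la/2},\qquad0<t\le1.
\end{equation}
Substituting $\xi=Z/\sqrt\la$ and $\epsilon=t/\sqrt\la$ in Definition~\ref{def:coef} shows that the formal series of $\log\J[1]$ is $\sum_kb_k\la^{-k}t^{2k}$. By (ii) and Cauchy's estimate,
\begin{equation}\label{coef}
\big|[t^{2k}]\Psi-b_k\la^{-k-1}\big|\le Cr^{-2k}e^{-\la/2},\qquad2\le2k\le\la.
\end{equation}

If $|h-h_0|<r^2$ for some $h_0\in[0,1]$, then one square root of $h$ is within $r$ of $\sqrt{h_0}$. Since $\Psi$ is even, $h\mapsto\Psi(\sqrt h)$ is therefore holomorphic and bounded on the $r^2$-neighborhood of $[0,1]$. For $\rho\le r^2/2$, Lemma~\ref{lem:sum} gives
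\[
\Big|\Psi(1)-\sum_{k=1}^Nw_{N,k}[t^{2k}]\Psi\Big|\le Ce^{-cN}.
\]
If $N\le c\la$ with $c$ small, the errors \eqref{coef} for $k\le N$ sum to at most $Ce^{-\la/4}\le Ce^{-cN}$. Together with \eqref{real} and $0\le w_{N,k}\le1$, this proves \eqref{mainlog}.

For \eqref{mainexp}, use the even function $\widehat g(t,0,0)$ in place of $\Psi$. By (i), its value at $t=1$ is within $Ce^{-\la/2}$ of $\int g\dd\mu$. By (ii), its coefficient of $t^{2k}$ is within $Cr^{-2k}e^{-\la/2}$ of $c_k(g)\la^{-k}$. The rest is unchanged.\qed

\subsection{Proof of Theorem~\ref{thm:TV}}
We show that the flow \eqref{flow} continues in $t$ for most starting points, and then compare Jacobians.

\smallskip\noindent\emph{Step 1: the real flow.}
Fix $t\in[0,1]$. Let $X\sim\nu_{t,0,0}$ and $\xi\sim\gamma$ be independent. By symmetry of the Ornstein--Uhlenbeck kernel, $aX+\sqrt{1-a^2}\,\xi$ has density
\[
p_a(y)=\gamma(y)\,\J[1](t,a,y)/\J[1](t,0,0).
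\]
Let $\psi=e^{-\la V_t}$. Gaussian integration by parts gives
\[
\pa_a\J[1]=y\cdot\E\nabla\psi(\eta)-\frac a\la\E\Delta\psi(\eta),\qquad \J[1]\,F=\frac1\la\E\nabla\psi(\eta).
\]
Hence $\pa_ap_a+\operatorname{div}(p_aF)=0$. Both $F$ and $\nabla_yF$ are continuous on $[0,1]\times\R^n$. So $Y_a$ is injective where it is defined, and Liouville's formula gives
\begin{equation}\label{liou}
p_a(Y_a(y))\det\nabla Y_a(y)=\gamma(y)
\end{equation}
for as long as the trajectory exists.

\smallskip\noindent\emph{Step 2: most trajectories stay bounded.}
By Lemma~\ref{lem:tail} with $a=0$, there is a constant $L_0$ such that $p_a(\U_{L_0}^c)\le2e^{-\la}$ for all $a,t\in[0,1]$. Apply Proposition~\ref{prop:cont} with $L=L_0+2$ to the observables $-u\cdot\nabla V$. By linearity we obtain vector fields $\widehat F$ and $\check F$ that satisfy its bounds in the norm $\|\cdot\|_*$. After halving $r$, Cauchy's estimates also bound $\pa_t\widehat F$, $\nabla_y\widehat F$ and $\nabla_y^2\widehat F$ in this norm. By (i), $\|F\|_*+\|\nabla_yF\|_*\le C$ on $\U_L$.

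Let $r'\le r/2$ be a constant to be chosen in Step 3. Let $\mathcal T\subset[0,1]$ be an $r'$-net with $O(1/r')$ points, including $0$ and $1$. Let $\G$ be the set of $y$ whose trajectory stays in $\U_{L_0+1}$ for all $a\in[0,1]$ and all $t\in\mathcal T$.

The speed of a trajectory in $\U_L$ is at most $C$. So one that starts in $\U_{L_0}$ and leaves $\U_{L_0+1}$ must first lie outside $\U_{L_0}$ at one of $O(1)$ fixed, equally spaced times. By \eqref{liou}, each such event has $\gamma$-measure at most $2e^{-\la}$. Therefore
\begin{equation}\label{good}
\gamma(\G^c)\le Ce^{-\la}.
\end{equation}

\smallskip\noindent\emph{Step 3: resumming the flow.}
Let $\widehat Y$ and $\check Y$ be the flows of $\widehat F$ and $\check F$. Fix $y_0\in\G$ and $t_0\in\mathcal T$. For complex $t,y$ with $|t-t_0|<2r'$ and $\|y-y_0\|<r'$, Gr\"onwall's inequality gives
\[
\|\widehat Y_a(t,y)-Y_a(t_0,y_0)\|\le C(r'+e^{-\la/2})
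\]
while the left side is less than $r$. Here $C$ does not depend on $r'$. Choose $r'$ so that the right side is less than $r/2$ for large $\la$. Then $\widehat Y_1(t,y)$ exists and is holomorphic for $\dist(t,[0,1])<r'$ and $\|y-y_0\|<r'$. It satisfies $\|\widehat Y_1-y\|_*\le C$ there.

The same argument, with $t_0=0$, defines $\check Y$ for $|t|<r'$. By (ii) and Gr\"onwall's inequality, $\|\check Y_1-\widehat Y_1\|_*\le Ce^{-\la/2}$. The field $\check F$ agrees with the formal series of $F$ through order $\la$, so $[t^k]\check Y_1=q_k$ for $1\le k\le\la$. Thus
\[
\|[t^k]\widehat Y_1-q_k\|_*\le C(r')^{-k}e^{-\la/2}.
\]
For $\rho\le r'/2$ and $N\le c\la$, Lemma~\ref{lem:sum} applied to $\widehat Y_1-y$ now gives $\|P_N(y)-\widehat Y_1(1,y)\|_*\le Ce^{-cN}$ on the complex ball $\|y-y_0\|<r'$. Cauchy's estimate gives the same bound for the derivative in $y$ on the ball of half the radius.

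Let $T=Y_1(1,\cdot)$ be the true flow map at $t=1$. By the same Gr\"onwall argument, it is defined at the real points of this ball, and the trajectories stay in $\U_L$. Its Jacobian is $I_n+S_1$, where $\pa_aS_a=\nabla_yF\,(I_n+S_a)$ and $S_0=0$. Using (i) and \eqref{norms}, we compare \eqref{flow} and this equation with their analogues for $\widehat F$. We find that $T$ and $\nabla T$ are within $Ce^{-\la/2}$ of $\widehat Y_1(1,\cdot)$ and its Jacobian, in the norm $\|\cdot\|_*$. In summary, at all real points within $\|\cdot\|$-distance $r'/2$ of $\G$,
\begin{equation}\label{close}
\|P_N-T\|_*+\|\nabla P_N-\nabla T\|_*\le\varepsilon:=Ce^{-cN}.
\end{equation}

\smallskip\noindent\emph{Step 4: change of variables.}
We may assume that $\varepsilon$ is below a small constant, since otherwise the theorem is trivial. Let $y,y'\in\G$. Gr\"onwall's inequality, run backward in $a$, gives $\|T(y)-T(y')\|\ge c\|y-y'\|$. By \eqref{close}, $P_N-T$ is $C\varepsilon$-Lipschitz on $\G$: use the derivative bound if $\|y-y'\|<r'/2$, and the uniform bound otherwise. Hence $P_N$ is injective on $\G$.

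The differential equation for the inverse Jacobian gives $\|(\nabla T)^{-1}-I_n\|_*\le C$ on $\G$. So $S=(\nabla T)^{-1}(\nabla P_N-\nabla T)$ satisfies $\|S\|_*\le C\varepsilon$. By \eqref{norms},
\[
\Big|\log\frac{\det\nabla P_N}{\det\nabla T}\Big|\le\sum_{j\ge1}\frac{|\tr S^j|}j\le C\de\,\varepsilon\le C\la\varepsilon.
\]
Also $|V(P_N)-V(T)|\le C\varepsilon$, and $\big||P_N|^2-|T|^2\big|\le\|P_N+T\|\,\|P_N-T\|_*\le C\varepsilon$. So \eqref{liou} at $a=t=1$ gives
\begin{equation}\label{jac}
\mu(P_N(y))\det\nabla P_N(y)=\gamma(y)\,e^{O(\la\varepsilon)},\qquad y\in\G.
\end{equation}
For a Borel set $\mathcal B$, integrate \eqref{jac} over $\G\cap P_N^{-1}(\mathcal B)$. Injectivity and \eqref{good} yield
\[
\mu(\mathcal B)\ge e^{-C\la\varepsilon}\gamma\big(\G\cap P_N^{-1}(\mathcal B)\big)\ge(P_N)_\#\gamma(\mathcal B)-C\la\varepsilon-Ce^{-\la}.
\]
This proves the first claim. The second follows from \eqref{reduce}, because pushing forward by $\Theta$ does not increase total variation.\qed

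\appendix
\section{Omitted proofs from Sections~\ref{sec:samp} and~\ref{sec:proofs}}\label{app:lem}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Part (a) follows from Taylor's formula at $0$.

Let $r_0=\frac12e^{-B(R+2)}$. The Taylor series of $G$ at $x\in\U_R$ converges on $\{\|\zeta-x\|<r_0\}$ and is bounded there by $2e^{B(R+1)}$. It equals $G$ at real points, since the Taylor remainders tend to zero. Two such balls, if they meet, intersect in a convex set containing a real open set. So the series define one bounded holomorphic function on $\U_{R,r_0}$.

Let $r=r_0/(R+2)$. For $(t,\zeta)\in\Omega_r\times\U_{R,r}$ we have $t\zeta\in\U_{R,r_0}$. The singularity of $t^{-j}G(t\zeta)$ at $t=0$ is removable. The bound in (b) is clear for $|t|\ge r/2$, and follows for smaller $|t|$ from the maximum principle.

Finally, the Schwarz lemma gives $|G(\zeta)|\le C\|\zeta\|^j$ and $|V(\zeta)|\le C\|\zeta\|^3$ for $\|\zeta\|\le c$. This proves (c).
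\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $R_0=\sqrt{2A}$ and $\varrho(\xi)=\dist(\xi,\U_{R_0})$. By Markov's inequality, $\gamma(\U_{R_0})\ge1/2$. Gaussian isoperimetry \cite{BGL} then gives $\gamma(\varrho>s)\le e^{-\la s^2/2}$ for $s>0$. Integrating this bound,
\begin{equation}\label{iso}
\int e^{\la(1/2-m/8)\varrho^2}\dd\gamma\le4/m.
\end{equation}
The function $\Gamma(\xi)=V_t(\eta)$ has $\nabla^2\Gamma\succeq-(1-m)I_n$ by \eqref{cvx}. By Lemma~\ref{lem:scale}(a), $|\Gamma|+|\nabla\Gamma|\le C$ on $\U_{R_0}$. Expanding about the nearest point of $\U_{R_0}$ gives
\[
-\Gamma\le C+C\varrho+\tfrac{1-m}2\varrho^2\le C'+(\tfrac12-\tfrac m4)\varrho^2.
\]
Also $\int e^{-\la\Gamma}\dd\gamma\ge\frac12e^{-C\la}$ and $\|\xi\|^2\le2R_0^2+2\varrho^2$. With \eqref{iso}, we obtain
\[
\int e^{m\la\|\xi\|^2/16}\dd\nu_{t,a,y}\le e^{C''\la}.
\]
The integral in the lemma is thus at most $e^{\la(C''-mR^2/32)}$. Take $R_1^2=32(C''+1)/m$.
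\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Let $b=(1-e^{-1-1/\rho})/(1-e^{-1/\rho})>1$. For $|\omega|\le b$,
\[
-\rho\log2\le\re\varphi(\omega)\le1+\rho,\qquad|\im\varphi(\omega)|\le\pi\rho/2.
\]
So $\varphi(\omega)$ is at distance less than $2\rho$ from $[0,1]$. Hence $[\omega^j](\Psi\circ\varphi)$ has norm at most $b^{-j}$. Since $\varphi(1)=1$, these coefficients sum to $\Psi(1)$. Since $\varphi(0)=0$, those with $j\le N$ sum to $\sum_kw_{N,k}[t^k]\Psi$. The rest contribute at most $b^{-N}/(b-1)$.
\end{proof}

\begin{proof}[Degree of $q_k$]
Each component of $[t^k]F$ is a linear combination of joint cumulants, in $\xi$, of
\[
\pa_iV^{(k_0+2)}(\eta),\ V^{(k_1+2)}(\eta),\ \dots,\ V^{(k_l+2)}(\eta),\qquad k_0+\dots+k_l=k.
\]
These $l+1$ polynomials have total degree $k+1+2l$. By Wick's formula, the cumulant is a sum over pairings that connect all of them. Such a pairing has at least $l$ pairs, and each pair uses two factors of $\xi$. So $[t^k]F$ has degree at most $k+1$ in $y$. This property of a series is preserved by composition and by integration in $a$, so it passes to $Y_a$.
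\end{proof}

\section{Proofs from Section~\ref{sec:gauss}}\label{app:gauss}
Below, $X\sim\mathcal N(0,I_d)$ and $X'\sim\mathcal N(0,1)$ are independent.

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Take $z(u)=\frac12|u+(0_d,1)|^2$, so that $p_\phi=(\la/2\pi)^{(d+1)/2}\int_De^{-\la z}$. The function $\ell(x,v)=\phi(x)+|v|^2/2$ is convex and nonnegative, and
\[
f(H^{1/2}x,v)=\tfrac12|x|^2+\ell+\tfrac12\ell^2,\qquad V(H^{1/2}x,v)=\phi(x)-\tfrac12x\cdot\nabla^2\phi(0)x+\tfrac12\ell^2.
\]
The first expression has Hessian at least $I_{d+2}$ in $(x,v)$. Since $I_d\preceq H\preceq(1+2e^{3B})I_d$, we may take $m=(1+2e^{3B})^{-1}$.

On $\R^{d+2}$ use the norm $(\|H^{-1/2}x\|^2+|v|^2)^{1/2}$, which is at most the Euclidean norm. The second expression shows that $V$ is $B'$-analytic for this norm, with $B'$ depending only on $B$. Since $H^{-1}\preceq I_d$, Jensen's inequality gives $\E\|H^{-1/2}X\|^2\le\E\|X\|^2$. So the effective dimension is at most $(A+2)\la$ for $\la\ge1$. Now apply Corollary~\ref{cor:main}.
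\end{proof}

\begin{proof}[Proof of \eqref{diverge}]
Here $p_\phi=\PP(S\ge1)$ with $S=X'/\sqrt\la-|X|^2/(2\la)$, and $\E e^{\la\theta S}=e^{\la\theta^2/2}(1+\theta)^{-d/2}$. The G\"artner--Ellis theorem \cite{DZ} and $H=2I_d$ give
\[
\frac1\la\log I(\la)\to\mathcal F(\alpha):=\min_{\theta\ge0}\Big\{\frac{(\theta-1)^2}2-\frac\alpha2\log\frac{1+\theta}2\Big\}.
\]
The minimizer is $\theta=\sqrt{1+\alpha/2}$. So for small $\alpha$,
\[
\mathcal F'(\alpha)=-\frac12\log\frac{1+\sqrt{1+\alpha/2}}2=\sum_{k\ge1}\frac{(-1)^k}{4k}\binom{2k}k\Big(\frac\alpha8\Big)^k.
\]
The functions $\Psi$ in \eqref{Psi} are uniformly bounded on $\Omega_r$. By \eqref{real}, they converge to $t^{-2}\mathcal F(\alpha t^2)$ on $(0,1]$. By Vitali's theorem, their Taylor coefficients at $0$ converge as well. Then \eqref{coef} gives \eqref{diverge}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lb}]
Let $\phi(x)=\chi(x\cdot x)$, where
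\[
\chi(s)=\int_0^s\Big(\frac u{1+u}\Big)^k\dd u.
\]
The function $\chi$ is convex and increasing on $[0,\infty)$, so $\phi$ is convex. Also $\phi(x)=O(|x|^{2k+2})$ near $0$. On $\{\re s>-1/2\}$ we have $|\chi'|\le1$. Hence $\phi$ is holomorphic on $\{|\im\zeta|^2<1/2\}$, with $|\phi(\zeta)|\le|\zeta|^2$. By Cauchy's estimates, $\phi$ is $B$-analytic with $B$ absolute.

For $u,s\ge0$ we have $\PP(X'\ge u+s)\le e^{-us}\PP(X'\ge u)$. Therefore
\begin{equation}\label{ratio}
p_\phi/p_0\le\E\exp\big(-\la\chi(|X|^2/\la)\big).
\end{equation}
Let $\alpha=d/\la\ge4$. Chernoff's bound gives $\PP(|X|^2<d/2)\le e^{-d/16}\le e^{-\la/4}$. Moreover,
\[
\chi(\alpha/2)\ge\frac\alpha4\Big(1+\frac4\alpha\Big)^{-k}\ge e^{-4k/\alpha}.
\]
So the right side of \eqref{ratio} is at most $2\exp(-\frac\la4e^{-4k/\alpha})$.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rk:hyp}]
Let $\chi$ be smooth and convex, zero on $[0,1]$ and positive on $(1,\infty)$. For $\phi(x)=\chi(|x|^2)$ and $d\ge4\la$, \eqref{ratio} gives $p_\phi/p_0\le e^{-\la/4}+e^{-\la\chi(2)}$. This proves the first claim.

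Now let $\phi(x)=-|x|^2/4$, so that $H=I_d/2$ and $p_\phi=\PP(X'/\sqrt\la+|X|^2/(4\la)\ge1)$. Put $\la=d/\alpha$ and let $d\to\infty$. By the G\"artner--Ellis theorem, $d^{-1}\log p_\phi$ has a limit, which is negative for $\alpha<4$ and zero for $\alpha>4$. The limit of $d^{-1}\log I(d/\alpha)$ differs from it by $\frac1{2\alpha}-\frac12\log2$, and so is not analytic at $\alpha=4$.

Suppose \eqref{gauss} held for $A=5$. Then on $[3,5]$, the function $d^{-1}\log I(d/\alpha)$ would be within $Ce^{-cN}$ of a polynomial of degree $N$ in $\alpha$, for all large $d$. Passing to a subsequence, the same would hold for its limit, for every $N$. By Bernstein's theorem, a function approximable by polynomials at a geometric rate is analytic. This is a contradiction.
\end{proof}

\end{document}
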